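# Positivity and singularity formation in the stochastic Córdoba–Córdoba–Fontelos equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Alonso-Orán, Granero-Belinchón, Miao and Tang on the stochastic Córdoba–Córdoba–Fontelos equation: local well-posedness under pseudo-differential noise, blow-up with high probability under transport noise, and the conditional blow-up rate. At a maximum point, the nonlocal steepness is the integral of a nonnegative function, and transport noise changes its kernel at a bounded logarithmic rate. This gives one identity from which both blow-up theorems follow. The resulting threshold does not depend on the amplitude of the data, and the failure probability is exponentially small. The local theory follows from one logarithmic energy inequality.

## 1. Introduction

This paper concerns the equation

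$$
dv+(\mathcal Hv)v_x\,dt=\mathcal Qv\circ dW(t),\qquad v(0)=v_0,\qquad x\in\mathbb R, \tag{1.1}
$$

where $\mathcal H$ is the Hilbert transform, $W$ is a real Brownian motion and $\mathcal Q$ is a nearly skew-adjoint pseudo-differential operator.

### 1.1 Motivation: compression at a maximum

For $\mathcal Q=0$, finite-time singularities were found by Córdoba, Córdoba and Fontelos [6]. Silvestre and Vicol [12] later showed that the value $M$ of $\Lambda v=(-\partial_x^2)^{1/2}v$ at a transported maximum satisfies $M'\ge M^2/2$. Stochastic versions were studied in [4] for transport noise and in [3] for Itô noise.

Alonso-Orán, Granero-Belinchón, Miao and Tang [1] established a local theory for (1.1). For $\mathcal Q=\sigma\partial_x$ they proved that steep data blow up with high probability, and they described the rate at which $M$ diverges. We reprove these three results without using any lemma of [1].

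### 1.2 Pseudo-differential noise

The local theory of [1] follows Tang and Wang [14]; see also [9]. From those works we keep the cancellation property of $\mathcal Q$, the cut-off, convergence in a lower norm, and the use of mollified norms.

We make two changes. First, only the nonlinearity is regularised. Conjugation by $e^{W(t)\mathcal Q}$ then turns the approximate problem into an ordinary differential equation. This device goes back to Doss [7] and Sussmann [13], and was applied to transport noise by Albeverio, Brzeźniak and Daletskii [2].

Second, we apply Itô's formula to the logarithm of the energy, on which the noise acts with bounded coefficients. Logarithmic functionals are familiar from non-explosion arguments [5, 8]. Here one such inequality gives the uniform bound, the Cauchy property, continuity in time and uniqueness.

### 1.3 Positivity in the singularity formation

In [1], the noise coefficient of $M$ is split into a local part and a remainder controlled by $\|v_0\|_{L^\infty}$. Its Itô correction is computed by kernel estimates and a stochastic Fubini argument. Blow-up then comes from a stopping argument for $1/M$, and the rate from a separate integrating factor.

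Our main observation is that this splitting is unnecessary. At a maximum point $z$,

$$
\Lambda v(z)=\frac1\pi\int_{\mathbb R}\frac{v(z)-v(x)}{(z-x)^2}\,dx
$$

has a nonnegative integrand. The flow of $\sigma$ only rearranges the values of $v$, and it changes the kernel at a bounded logarithmic rate. Both the noise coefficient of $M$ and its Itô correction are therefore bounded by constant multiples of $M$. The reciprocal and the integrating factor of [1] then combine into one identity, (5.6), valid throughout the lifespan.

## 2. Notation, assumptions and main results

### 2.1 Function spaces

Functions are real-valued. Let $\mathcal D=(1-\partial_x^2)^{1/2}$, and write $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle_r$ for the norm and inner product of $H^r(\mathbb R)$. We use

$$
\mathcal Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{y-x}\,dy,\qquad
\Lambda f(x)=-\mathcal Hf_x(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(x)-f(y)}{(x-y)^2}\,dy,
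$$

and set

$$
B(f)=(\mathcal Hf)f_x,\qquad N(f)=\|f_x\|_{L^\infty}+\|\Lambda f\|_{L^\infty}.
$$

Fix an even $j\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-1,1]$. Let $J_k$ be the Fourier multiplier with symbol $j(\cdot/k)$.

The filtration satisfies the usual conditions. A process is called *$C$-tame* if it has the form

$$
\xi(t)=\int_0^t\beta\,dr+\int_0^t\gamma\,dW,\qquad t\ge0,
$$

with $\beta,\gamma$ progressively measurable and $|\beta|,|\gamma|\le C$. By Doob's inequality,

$$
\mathbb E\sup_{[0,T]}|\xi|\le C(T+2\sqrt T).
$$

These suprema are therefore bounded in probability, uniformly over all $C$-tame processes.

### 2.2 The noise amplitude

Let $\mathrm{OP}S^m$ be the class of operators with symbols in $S^m_{1,0}$.

**Assumption 2.1.** The operator $\mathcal Q\in\mathrm{OP}S^\delta$, $\delta\ge0$, preserves real functions, and $\mathcal Q+\mathcal Q^*\in\mathrm{OP}S^0$. Moreover, either $\delta\le1$ or $\mathcal Q$ is a Fourier multiplier.

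This covers $\mathcal Q=0$ and the classes $\mathbb A^\alpha$ and $\mathbb B^\beta$ of [1], with $\delta=\alpha$ and $\delta=\beta$ respectively.

**Definition 2.1.** A *maximal $H^s$ solution* consists of a stopping time $\tau^*>0$ and an adapted process $v\in C([0,\tau^*);H^s)$ such that

$$
v(t)=v_0+\int_0^t\Big(\tfrac12\mathcal Q^2v-B(v)\Big)\,dr+\int_0^t\mathcal Qv\,dW,\qquad t<\tau^*, \tag{2.1}
$$

in $H^{s-\max\{1,2\delta\}}$, and $\limsup_{t\uparrow\tau^*}\|v(t)\|_s=\infty$ almost surely on $\{\tau^*<\infty\}$.

If $s>\frac32+\max\{1,2\delta\}$, which is the range considered in [1], then (2.1) holds in $C_b^1$ and this is the notion of classical solution used there.

### 2.3 Main results

**Theorem 2.1 (Local theory).** *Let Assumption 2.1 hold, let $s>5/2$, and let $v_0$ be an $\mathcal F_0$-measurable $H^s$-valued random variable. Then (1.1) has a pathwise unique maximal $H^s$ solution. Its lifetime does not depend on $s$, and*

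$$
\limsup_{t\uparrow\tau^*}N(v(t))=\infty\quad\text{a.s. on }\{\tau^*<\infty\}. \tag{2.2}
$$

The next two theorems concern transport noise.

**Assumption 2.2.** We have $\mathcal Q=\sigma\partial_x$ with $\sigma\in\mathscr S(\mathbb R)$. The datum $v_0\in H^s$, $s>5/2$, is deterministic and has a global maximum at $x_0$, with $M_0=\Lambda v_0(x_0)>0$.

Since $\mathcal Q+\mathcal Q^*=-\sigma'$, Theorem 2.1 applies. Fix $L>0$ with

$$
L^2\ge\|\sigma'\|_{L^\infty}^2+\|\sigma\sigma''\|_{L^\infty}.
$$

**Theorem 2.2 (Blow-up with high probability).** *Let Assumption 2.2 hold. If $T>0$ and $\lambda=\log(M_0T/2)-11L^2T>0$, then*

$$
\mathbb P(\tau^*>T)\le\exp\Big(-\frac{\lambda^2}{18L^2T}\Big). \tag{2.3}
$$

*In particular, let $\varepsilon\in(0,1)$ and $C^*=230L^2\max\{1,\log(1/\varepsilon)\}$. If $M_0>C^*$, then*

$$
\mathbb P\big(\tau^*\le 8/M_0\big)\ge1-\varepsilon .
$$

To state the rate, let $z_0$ solve

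$$
dz_0=\mathcal Hv(t,z_0)\,dt-\sigma(z_0)\circ dW,\qquad z_0(0)=x_0, \tag{2.4}
$$

and put $M(t)=\Lambda v(t,z_0(t))$. Define

$$
\mathcal E[f](z)=\frac1\pi\Big\|\Lambda^{1/2}\,\frac{f(\cdot)-f(z)}{\cdot-z}\Big\|_0^2,\qquad
\eta(t)=\frac{\mathcal E[v(t)](z_0(t))}{M(t)^2}.
$$

On $\{\tau^*<\infty\}$, let $\bar\eta(t)=(\tau^*-t)^{-1}\int_t^{\tau^*}\eta\,dr$.

**Theorem 2.3 (Conditional rate).** *Let Assumption 2.2 hold. Almost surely on $\Omega_M=\{\tau^*<\infty,\ \lim_{t\uparrow\tau^*}M(t)=\infty\}$,*

$$
\lim_{t\uparrow\tau^*}M(t)(\tau^*-t)\big(\tfrac12+\bar\eta(t)\big)=1. \tag{2.5}
$$

*Consequently, as $t\uparrow\tau^*$ on this event:*

1. *$\limsup M(t)(\tau^*-t)\le2$;*
2. *if $\eta^-=\liminf\bar\eta(t)\in(0,\infty]$, then $\limsup M(t)(\tau^*-t)\le(\frac12+\eta^-)^{-1}<2$;*
3. *if $\bar\eta(t)\to\eta_*<\infty$, then $M(t)(\tau^*-t)\to(\frac12+\eta_*)^{-1}$.*

**Remark 2.1 (Comparison with [1]).** The blow-up theorems of [1] assume $s>7/2$, and the threshold there also depends on $\|v_0\|_{L^\infty}$.

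There is also one correction. In [1], $\mathcal E$ is defined without the factor $1/\pi$. This factor is needed (see Remark 3.1), and the constants in assertions 2 and 3 must be read with it. The other conclusions of [1] stated above are unaffected.

### 2.4 Plan of the paper

Section 3 collects the tools, and Section 4 proves Theorem 2.1. Section 5 proves Theorems 2.2 and 2.3. From Section 3 it uses only Lemmas 3.1 and 3.5.

## 3. Preliminaries

We use the following classical facts.

* **Symbolic calculus** [15, Chapter 7]. An operator in $\mathrm{OP}S^m$ maps $H^r$ to $H^{r-m}$. Orders add under composition, and a commutator has order one less than the product. These statements hold uniformly for bounded families of symbols.
* **Linear hyperbolic equations** [15, Chapter 7, §7]. If $P\in\mathrm{OP}S^1$ and $P+P^*\in\mathrm{OP}S^0$, then $\partial_\theta U=PU$, $U(0)=f\in H^r$, has a unique solution in $C(\mathbb R;H^r)$. It satisfies $\|U(\theta)\|_r\le e^{C_r|\theta|}\|f\|_r$.
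* **The Kato–Ponce estimate** [10]. For $r>0$,
$$
\|[\mathcal D^r,a]f\|_0\le C\big(\|a_x\|_{L^\infty}\|f\|_{r-1}+\|a\|_r\|f\|_{L^\infty}\big). \tag{3.1}
$$
* **Friedrichs' estimate.** Uniformly in $k$,
$$
\|[J_k,a]f_x\|_0\le C\|a_x\|_{L^\infty}\|f\|_0. \tag{3.2}
$$
This follows by integrating by parts in the convolution and applying Young's inequality.

Under Assumption 2.1, $\mathcal Q$ generates a strongly continuous group $T_\theta=e^{\theta\mathcal Q}$ on every $H^r$, and this group commutes with $\mathcal Q$. For $\delta\le1$ this is the second fact above. For a multiplier it holds because the symbol has bounded real part.

In the next lemmas, $v$ and $g$ are continuous adapted processes in some $H^m$, $m\in\mathbb R$. We consider the equation

$$
dv=\big(g+\tfrac12\mathcal Q^2v\big)\,dt+\mathcal Qv\,dW. \tag{3.3}
$$

**Lemma 3.1 (Conjugation).** *Equation (3.3) holds if and only if $u=T_{-W}v$ satisfies $u'=T_{-W}g$.*

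*Proof.* We have $\partial_\theta^iT_\theta f=T_\theta\mathcal Q^if$. By Taylor's formula, $\theta\mapsto T_\theta$ is $C^2$ in the operator norm from $H^r$ to $H^{r-3\delta}$, for every $r$. Itô's formula therefore applies in a Sobolev space of sufficiently low order. If (3.3) holds, then

$$
d(T_{-W}v)=T_{-W}\big(dv-\mathcal Qv\,dW+\tfrac12\mathcal Q^2v\,dt-\mathcal Q^2v\,dt\big)=T_{-W}g\,dt.
$$

Conversely, $d(T_Wu)=T_Wu'\,dt+\mathcal QT_Wu\,dW+\frac12\mathcal Q^2T_Wu\,dt$. ∎

The next lemma is the cancellation property of [14], with a short proof.

**Lemma 3.2 (Cancellation).** *Let $r\ge0$. The quadratic forms*

$$
a_k(f)=2\langle J_k\mathcal Qf,J_kf\rangle_r,\qquad
b_k(f)=\langle J_k\mathcal Q^2f,J_kf\rangle_r+\|J_k\mathcal Qf\|_r^2
$$

*satisfy $|a_k(f)|+|b_k(f)|\le C\|f\|_r^2$ uniformly in $k$. They converge pointwise on $H^r$ to forms $a$ and $b$.*

*Proof.* For an operator $P$, put

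$$
\Delta P=\mathcal Q^*P+P\mathcal Q=(\mathcal Q+\mathcal Q^*)P+[P,\mathcal Q].
$$

If $\delta\le1$, then $\Delta$ preserves bounded subsets of $\mathrm{OP}S^{2r}$. If $\mathcal Q$ is a multiplier, it preserves bounded sets of multipliers in this class, since the commutator vanishes.

The multipliers $P_k=\mathcal D^{2r}J_k^2$ form a bounded subset of $\mathrm{OP}S^{2r}$, and

$$
a_k(f)=\langle(\Delta P_k)f,f\rangle_0,\qquad b_k(f)=\tfrac12\langle(\Delta^2P_k)f,f\rangle_0 .
$$

This proves the bound. Convergence is clear for Schwartz functions and extends to $H^r$ by the uniform bound. ∎

**Lemma 3.3 (Logarithmic energy inequality).** *Let $r\ge0$ and $\epsilon>0$, and let (3.3) hold up to a bounded stopping time $\tau$. Put $e_k=2\langle J_kg,J_kv\rangle_r$. Suppose that, almost surely, $\|v\|_r$ and $\sup_k|e_k|$ are bounded on $[0,\tau]$, and*

$$
\limsup_{k\to\infty}e_k\le h\,(\epsilon+\|v\|_r^2) \tag{3.4}
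$$

*there, for a process $h$ with bounded measurable paths. Then $v\in C([0,\tau];H^r)$ and*

$$
\epsilon+\|v(t)\|_r^2\le\big(\epsilon+\|v(0)\|_r^2\big)\exp\Big(\int_0^th\,dt'+\xi(t)\Big),\qquad t\le\tau,
$$

*where $\xi$ is $C$-tame and $C$ depends only on $\mathcal Q$ and $r$.*

When $v$ and $g$ are continuous in $H^r$, the hypotheses reduce to $2\langle g,v\rangle_r\le h(\epsilon+\|v\|_r^2)$.

*Proof.* Itô's formula gives

$$
\|J_kv(t)\|_r^2=\|J_kv(0)\|_r^2+\int_0^te_k\,dt'+\int_0^tb_k(v)\,dt'+\int_0^ta_k(v)\,dW.
$$

By Lemma 3.2 and dominated convergence, including its stochastic version [11, Chapter IV], the last two integrals converge uniformly on $[0,\tau]$, almost surely along a subsequence. The norms converge for every $t$. Along this subsequence, $A(t)=\lim\int_0^te_k\,dt'$ therefore exists for all $t\le\tau$, and $X=\epsilon+\|v\|_r^2$ satisfies

$$
X(t)=X(0)+A(t)+\int_0^tb(v)\,dt'+\int_0^ta(v)\,dW .
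$$

The adapted process $A$ has Lipschitz paths. By (3.4) and Fatou's lemma, $A'\le hX$ almost everywhere.

In particular, $X$ is continuous. Since $v$ is bounded in $H^r$ and continuous in $H^m$, it is weakly continuous in $H^r$. Continuity of the norm makes it strongly continuous. Finally,

$$
d\log X=\frac{A'}X\,dt+\Big(\frac{b(v)}X-\frac{a(v)^2}{2X^2}\Big)dt+\frac{a(v)}X\,dW .
$$

The last two coefficients are bounded by Lemma 3.2. Extended by zero after $\tau$, they define $\xi$. ∎

We turn to the nonlinearity. Fix $s>5/2$ and $\rho\in(\frac32,s-1)$, and put $\kappa=s-1-\rho>0$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R,n\in\mathbb N$, define

$$
B_R(f)=\chi\big(N(f)/R\big)B(f),\qquad B_{R,n}(f)=J_nB_R(J_nf),\qquad B_\infty=B.
$$

**Lemma 3.4.** *Let $w=f-\tilde f$ and $R\in\mathbb N\cup\{\infty\}$. Whenever the right-hand sides are finite,*

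$$
\sup_k|\langle J_kB(f),J_kf\rangle_s|\le CN(f)\|f\|_s^2, \tag{3.5}
$$

$$
\|B_R(f)-B_R(\tilde f)\|_{r-1}\le C(1+\|f\|_r+\|\tilde f\|_r)^2\|w\|_r\qquad(r>\tfrac32), \tag{3.6}
$$

$$
|\langle B_R(f)-B_R(\tilde f),w\rangle_\rho|\le C(1+\|f\|_s+\|\tilde f\|_s)^2\|w\|_\rho^2, \tag{3.7}
$$

$$
\|B_{R,n}(f)-B_R(f)\|_\rho\le Cn^{-\kappa}(1+\|f\|_s)^3. \tag{3.8}
$$

*Proof.* Let $a=\mathcal Hf$, so that $a_x=-\Lambda f$, and let $p=\mathcal D^sf$. Then

$$
J_k\mathcal D^s(af_x)=J_k[\mathcal D^s,a]f_x+[J_k,a]p_x+a(J_kp)_x .
$$

Pair this with $J_kp$. Applying (3.1), (3.2) and integration by parts to the three terms gives (3.5).

Next, write $\chi_f=\chi(N(f)/R)$. We have $|\chi_f-\chi_{\tilde f}|\le C_r\|w\|_r$ for every $r>3/2$, and

$$
B_R(f)-B_R(\tilde f)=\chi_f\,aw_x+\chi_f(\mathcal Hw)\tilde f_x+(\chi_f-\chi_{\tilde f})B(\tilde f).
$$

Since $H^{r-1}$ is an algebra, (3.6) follows. For (3.7), estimate (3.1) and integration by parts give

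$$
|\langle aw_x,w\rangle_\rho|\le C\|f\|_s\|w\|_\rho^2 .
$$

The other two terms are bounded in the algebra $H^\rho$, using $\rho+1<s$.

Finally,

$$
B_{R,n}(f)-B_R(f)=(J_n-1)B_R(J_nf)+\big(B_R(J_nf)-B_R(f)\big).
$$

Use $\|(J_n-1)f\|_r\le n^{-\kappa}\|f\|_{r+\kappa}$ together with (3.6), at $r=s$ for the first term and at $r=\rho+1$ for the second. This gives (3.8). ∎

The last lemma is due to Silvestre and Vicol [12, Proposition 3.5]. We adapt their argument, keeping track of the constants.

**Lemma 3.5.** *If $f\in H^s$, $s>5/2$, and $f_x(z)=0$, then*

$$
\mathcal Hf(z)\,\Lambda f_x(z)-\Lambda B(f)(z)=\tfrac12\big(\Lambda f(z)\big)^2+\mathcal E[f](z).
$$

*Proof.* Take $z=0$ and set

$$
g(x)=\frac{f(x)-f(0)}x=\int_0^1f_x(\vartheta x)\,d\vartheta.
$$

The integral converges in $H^1$. Since $\mathcal H$ commutes with positive dilations, $x\mathcal Hg=\mathcal Hf-\mathcal Hf(0)$. Moreover, $g(0)=0$ and $\mathcal Hg(0)=-\Lambda f(0)$.

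The left-hand side of the identity is $-\Lambda G(0)$, where $G=(\mathcal Hf-\mathcal Hf(0))f_x$ is $O(x^2)$ at the origin. Since $f_x=g+xg_x$,

$$
-\Lambda G(0)=\frac1\pi\int\frac{G}{x^2}\,dx
=\frac1\pi\int\frac{g\,\mathcal Hg}{x}\,dx+\frac1\pi\int g_x\,\mathcal Hg\,dx
=\mathcal H(g\mathcal Hg)(0)+\frac1\pi\|\Lambda^{1/2}g\|_0^2 .
$$

Cotlar's identity $2\mathcal H(g\mathcal Hg)=(\mathcal Hg)^2-g^2$ completes the proof. ∎

**Remark 3.1.** For $f=(1+x^2)^{-1}$ and $z=0$, the left-hand side is $\frac2\pi\int(1+x^2)^{-3}dx=\frac34$. On the right, $\Lambda f(0)=1$ and $\|\Lambda^{1/2}g\|_0^2=\frac\pi4$. This confirms the factor $1/\pi$ in $\mathcal E$. It is suppressed in [12], where the blow-up argument needs only the sign of this term.

## 4. Local-in-time theory: proof of Theorem 2.1

### 4.1 The approximate equation

Fix $R\in\mathbb N$. For each sample path, consider the ordinary differential equation in $H^s$

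$$
u_n'=-T_{-W}B_{R,n}(T_Wu_n),\qquad u_n(0)=v_0 . \tag{4.1}
$$

By (3.6), $B_{R,n}$ is Lipschitz on bounded subsets of $H^s$. It has linear growth, since $\|B_R(f)\|_0\le2R\|f\|_0$. Hence (4.1) has a unique global solution. This solution is adapted, because $u_n(t)$ depends continuously on $v_0$ and $W|_{[0,t]}$.

By Lemma 3.1, $v_n=T_Wu_n$ solves (3.3) with $g=-B_{R,n}(v_n)$. Letting $k\to\infty$ in (3.5), with $f=J_nv_n$, gives $2\langle g,v_n\rangle_s\le CR\|v_n\|_s^2$. Lemma 3.3 now yields

$$
1+\|v_n(t)\|_s^2\le(1+\|v_0\|_s^2)\,e^{CRt+\xi_n(t)} .
$$

For each $T$, the variables $K_n=1+\sup_{[0,T]}\|v_n\|_s$ are thus bounded in probability. No moment of $v_0$ is required.

### 4.2 Convergence and the cut-off problem

Let $m\ge n$. The difference $w=v_n-v_m$ solves (3.3) with $g=B_{R,m}(v_m)-B_{R,n}(v_n)$. By (3.7) and (3.8),

$$
2\langle g,w\rangle_\rho\le C(K_n+K_m)^3\big(n^{-2\kappa}+\|w\|_\rho^2\big)\quad\text{on }[0,T].
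$$

Lemma 3.3 with $\epsilon=n^{-2\kappa}$ gives

$$
\sup_{[0,T]}\|v_n-v_m\|_\rho^2\le n^{-2\kappa}\exp\Big(CT(K_n+K_m)^3+\sup_{[0,T]}|\xi_{n,m}|\Big).
$$

The exponent is bounded in probability, uniformly in $n$ and $m$. Thus $(v_n)$ is Cauchy in probability in $C([0,T];H^\rho)$. A subsequence converges almost surely, for every $T$, to an adapted process $v^R$.

Along this subsequence, Fatou's lemma gives

$$
\mathbb P(\liminf K_n>c)\le\sup_n\mathbb P(K_n>c)\longrightarrow0\qquad(c\to\infty).
$$

Almost every path therefore has a further subsequence along which $K_n$ is bounded. It follows that $v^R$ is bounded in $H^s$ on $[0,T]$. By (3.6) and (3.8), $B_{R,n}(v_n)\to B_R(v^R)$ in $C([0,T];H^{\rho-1})$ along this further subsequence.

We may now pass to the limit, path by path, in the integral form of (4.1). By Lemma 3.1, $v^R$ solves (3.3) with $g=-B_R(v^R)$. Finally, (3.5) allows us to apply Lemma 3.3 with $r=s$, $\epsilon=1$ and $h=CR$. Hence $v^R\in C([0,\infty);H^s)$.

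### 4.3 Uniqueness

Let $v$ and $\tilde v$ be adapted, continuous in $H^s$, and solve (2.1) up to a bounded stopping time $\tau$. Put $K=1+\sup_{[0,\tau]}(\|v\|_s+\|\tilde v\|_s)$. By (3.7) with $R=\infty$ and Lemma 3.3, for every $\epsilon>0$,

$$
\sup_{[0,\tau]}\|v-\tilde v\|_\rho^2\le\epsilon\exp\Big(CK^2\tau+\sup_{[0,\tau]}|\xi_\epsilon|\Big).
$$

The exponent is bounded in probability uniformly in $\epsilon$. Letting $\epsilon\to0$ gives $v=\tilde v$ on $[0,\tau]$.

### 4.4 The maximal solution

Let $\tau_R=\inf\{t\ge0:N(v^R(t))\ge R\}$. Then $v^R$ solves (2.1) up to $\tau_R$, so $v^R=v^{R+1}$ up to $\tau_R\wedge\tau_{R+1}$.

If $R\le N(v_0)$, then $\tau_R=0$. If $R>N(v_0)$, continuity gives $\tau_R>0$, and either $\tau_R<\tau_{R+1}$ or both times are infinite. Set $\tau^*=\lim_R\tau_R>0$, and let $v=v^R$ up to $\tau_R$.

On $\{\tau^*<\infty\}$ we have $\tau_R<\tau^*$ and $N(v(\tau_R))=R$ for all large $R$. This proves (2.2). Since $N(f)\le C\|f\|_s$, the solution is maximal.

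Any maximal solution can be localised at the times $n\wedge\inf\{t:\|v(t)\|_s\ge n\}$. By Section 4.3, two maximal solutions agree before the smaller of their lifetimes. That lifetime cannot be strictly smaller, since the common solution would then remain bounded in $H^s$ up to it. This proves uniqueness.

Solutions constructed with different Sobolev indices likewise agree before the smaller lifetime. Criterion (2.2) then forces their lifetimes to coincide. ∎

## 5. Singularity formation under transport noise

Assumption 2.2 is now in force. Stochastic identities on $[0,\tau^*)$ are obtained by stopping at $R\wedge\tau_R$ and letting $R\to\infty$.

### 5.1 The transported maximum

Let $\psi_\theta$ be the deterministic flow

$$
\partial_\theta\psi_\theta=-\sigma(\psi_\theta),\qquad\psi_0(x)=x .
$$

Then $T_\theta f=f\circ\psi_{-\theta}$. The functions $\psi_\theta'$, $1/\psi_\theta'$ and $\psi_\theta''$ are bounded, locally uniformly in $\theta$.

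By Lemma 3.1, $u=T_{-W}v=v\circ\psi_W$ belongs to $C([0,\tau^*);H^s)\cap C^1([0,\tau^*);H^{s-1})$ and satisfies

$$
u_t+Vu_x=0,\qquad V=\frac{(\mathcal Hv)\circ\psi_W}{\psi_W'} .
$$

The velocity $V$ is continuous. It is also bounded and Lipschitz in $x$, locally uniformly in $t$. Its classical characteristics therefore define bijections of $\mathbb R$, and $u$ is constant along them.

Let $y'=V(t,y)$ with $y(0)=x_0$. Then $y(t)$ is a global maximum point of $u(t)$. Moreover, $u(t)$ is not constant, because $M_0>0$. By Itô's formula, $\psi_{W(t)}(y(t))$ solves (2.4), so pathwise uniqueness gives

$$
z_0(t)=\psi_{W(t)}(y(t)).
$$

In particular, $z_0(t)$ is a global maximum point of $v(t)$.

### 5.2 The action of the noise on the steepness

We separate time from the value of the Brownian motion by setting

$$
F(t,\theta)=\big(\Lambda T_\theta u(t)\big)\big(\psi_\theta(y(t))\big),\qquad\text{so that}\quad M(t)=F(t,W(t)).
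$$

The next lemma is the main step.

**Lemma 5.1.** *The functions $F$, $F_t$, $F_\theta$ and $F_{\theta\theta}$ are continuous on $[0,\tau^*)\times\mathbb R$. They satisfy*

$$
F>0,\qquad|F_\theta|\le3LF,\qquad|F_{\theta\theta}|\le13L^2F, \tag{5.1}
$$

*and*

$$
F_t(t,W(t))=\big(\tfrac12+\eta(t)\big)M(t)^2. \tag{5.2}
$$

*Proof.* The function $T_\theta u(t)\in C_b^2$ has a global maximum at $\psi_\theta(y(t))$. The integral defining $\Lambda$ at this point thus converges absolutely. Changing variables gives

$$
F(t,\theta)=\frac1\pi\int_{\mathbb R}\big[u(t,y(t))-u(t,x)\big]\,k_\theta(x,y(t))\,dx,\qquad
k_\theta(x,y)=\frac{\psi_\theta'(x)}{(\psi_\theta(x)-\psi_\theta(y))^2}. \tag{5.3}
$$

The bracket is nonnegative, not identically zero, and independent of $\theta$. In particular, $F>0$.

Write $p=\psi_\theta(x)$ and $q=\psi_\theta(y)$. Since $\partial_\theta\log\psi_\theta'(x)=-\sigma'(p)$,

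$$
\alpha:=\partial_\theta\log k_\theta=2\,\frac{\sigma(p)-\sigma(q)}{p-q}-\sigma'(p).
$$

Differentiating once more,

$$
\partial_\theta\alpha=(\sigma\sigma'')(p)-2\,\frac{(\sigma\sigma')(p)-(\sigma\sigma')(q)}{p-q}+2\Big(\frac{\sigma(p)-\sigma(q)}{p-q}\Big)^2 .
$$

The mean value theorem gives $|\alpha|\le3L$ and $|\partial_\theta\alpha|\le4L^2$. Hence

$$
|\partial_\theta k_\theta|\le3Lk_\theta,\qquad
|\partial_\theta^2k_\theta|=|\alpha^2+\partial_\theta\alpha|\,k_\theta\le13L^2k_\theta . \tag{5.4}
$$

After the translation $x=y(t)+\zeta$, the integrand in (5.3) is bounded by $C\min\{1,\zeta^{-2}\}$, locally uniformly in $(t,\theta)$. By (5.4), so are its first two $\theta$-derivatives. We may therefore differentiate under the integral, and $F$, $F_\theta$, $F_{\theta\theta}$ are continuous. As the bracket is nonnegative, integrating (5.4) against it gives (5.1).

For the time derivative, the chain rule gives

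$$
F_t=(\Lambda T_\theta u_t)(\psi_\theta(y))+(\Lambda T_\theta u)_x(\psi_\theta(y))\,\psi_\theta'(y)\,V(t,y).
$$

This is continuous because $H^{s-2}\subset C_b$. At $\theta=W(t)$ it equals

$$
-\Lambda B(v)(z_0)+\mathcal Hv(z_0)\,\Lambda v_x(z_0),
$$

and Lemma 3.5 gives (5.2). ∎

### 5.3 The reciprocal identity

The random field $F$ is adapted, $C^1$ in $t$ and $C^2$ in $\theta$. Itô's formula therefore gives

$$
dM=\big(F_t+\tfrac12F_{\theta\theta}\big)\,dt+F_\theta\,dW,
$$

with all derivatives evaluated at $(t,W(t))$. The usual proof applies to such a field. On each interval $[t_i,t_{i+1}]$ of a partition, expand $F(t_i,\cdot)$ to second order at $W(t_i)$. Then expand $F(\cdot,W(t_{i+1}))$ to first order at $t_i$.

Taking the logarithm and using (5.2), we obtain

$$
\log M(t)=\log M_0+\int_0^t\big(\tfrac12+\eta\big)M\,dr+\xi(t),\qquad
\xi(t)=\int_0^t\beta\,dr+\int_0^t\gamma\,dW, \tag{5.5}
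$$

where, by (5.1),

$$
\gamma=\frac{F_\theta}F,\quad|\gamma|\le3L,\qquad\quad
\beta=\frac{F_{\theta\theta}}{2F}-\frac{\gamma^2}2,\quad|\beta|\le11L^2 .
$$

Set $\beta=\gamma=0$ from $\tau^*$ onwards. Then $\xi$ is continuous on all of $[0,\infty)$.

By (5.5),

$$
\frac{e^{\xi(t)}}{M(t)}=\frac1{M_0}\exp\Big(-\int_0^t\big(\tfrac12+\eta\big)M\,dr\Big).
$$

This process has $C^1$ paths, with derivative $-(\frac12+\eta)e^\xi$. Thus, almost surely,

$$
\boxed{\ \frac{e^{\xi(t)}}{M(t)}=\frac1{M_0}-\int_0^t\Big(\frac12+\eta(r)\Big)e^{\xi(r)}\,dr,\qquad0\le t<\tau^*.\ } \tag{5.6}
$$

### 5.4 Proof of Theorem 2.2

On $\{\tau^*>T\}$, the left-hand side of (5.6) is positive at $t=T$. Since $\eta\ge0$, we get $\int_0^Te^\xi\,dr<2/M_0$. Hence $\min_{[0,T]}\xi<-\log(M_0T/2)$, and so

$$
\min_{0\le t\le T}\int_0^t\gamma\,dW<-\lambda .
$$

This martingale has quadratic variation at most $9L^2T$. A continuous martingale starting at zero, with quadratic variation at most $c$, reaches $-\lambda$ with probability at most $e^{-\lambda^2/(2c)}$ [11, Chapter IV]. This proves (2.3).

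Now take $T=8/M_0$ with $M_0>C^*$. Then $\lambda\ge\log4-\frac{88}{230}>1$, and

$$
\mathbb P\big(\tau^*>8/M_0\big)\le\exp\Big(-\frac{M_0}{144L^2}\Big)\le\varepsilon . \qquad∎
$$

### 5.5 Proof of Theorem 2.3

On $\Omega_M$, the left-hand side of (5.6) tends to zero as $t\uparrow\tau^*$. Therefore

$$
\frac1{M_0}=\int_0^{\tau^*}\Big(\frac12+\eta\Big)e^{\xi}\,dr .
$$

Substituting this back into (5.6) gives

$$
\frac1{M(t)}=\int_t^{\tau^*}\Big(\frac12+\eta(r)\Big)e^{\xi(r)-\xi(t)}\,dr .
$$

Since $\xi$ is continuous at $\tau^*$, the exponential tends to $1$ uniformly in $r\in[t,\tau^*]$ as $t\uparrow\tau^*$. The other factor is positive and has integral $(\tau^*-t)(\frac12+\bar\eta(t))$. This proves (2.5). Assertions 1–3 follow because $\bar\eta\ge0$. ∎
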